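\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,microtype,enumitem}
\usepackage[a4paper,textwidth=16cm,textheight=23cm,centering]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{markslemma}{Marks's Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bM}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}

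\title[Sharp Non-Embedding Theorem]{A Sharp Non-Embedding Theorem for
Actions of Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_r$ be the free group of rank $r$, where $2\leq r\leq\infty$.  We
construct a free minimal action of $F_r$ on a compact metrizable space
which has dynamical dimension zero, in the sense of Meyerovitch, and which
embeds into the shift on $([0,1]^n)^{F_r}$ if and only if $n\geq r$.
Hence the condition $\dim(X,G)<n/2$, which by a theorem of Shi guarantees
an embedding when $G=\bbZ$, does not do so when $G=F_2$.  For
$G=F_\infty$, finite dynamical dimension does not imply embeddability into
any cubical shift.  The new obstruction is one of integrality: an embedding
forces an equivariant integer-valued flow on the Cayley tree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By the Menger--N\"obeling theorem, a compact metrizable space $K$ embeds
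into $[0,1]^n$ as soon as $\dim K<n/2$ \cite{HurewiczWallman}.  So a single
number decides whether $K$ fits into some finite-dimensional cube, and it
determines the size of that cube up to a factor of about two.

Now let a countable group $G$ act on a compact metrizable space $X$.  The
role of the cube is taken by the \emph{$n$-cubical shift} $([0,1]^n)^G$,
and one asks for a continuous $f\colon X\to[0,1]^n$ whose orbit map
\[
   I_f(x)=\bigl(f(gx)\bigr)_{g\in G}
\]
is injective.  The \emph{embedding problem} is to find an invariant of the
action that decides when such an $f$ exists.

For a long time the expected answer was mean dimension
\cite{LindenstraussWeiss}, together with the dimensions of the sets of
periodic points.  Following Lindenstrauss \cite{Lindenstrauss}, Gutman and
Tsukamoto showed that mean dimension less than $n/2$ suffices for minimal
$\bbZ$-actions \cite{GutmanTsukamoto}.  This was extended to
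$\bbZ^k$-actions with the marker property \cite{GutmanQiaoTsukamoto}, and to
free actions of amenable groups with the uniform Rokhlin property and
comparison \cite{Naryshkin,GutmanLiu}.  However, Dranishnikov and Levin
found a free $\bbZ$-action of mean dimension zero that embeds into no
cubical shift \cite{DranishnikovLevin}.

Meyerovitch then asked whether some other dimension-like invariant captures
all obstructions to embeddability.  As a candidate he proposed the
\emph{dynamical dimension} $\dim(X,G)$, defined for every countable group
\cite[Section~1]{Meyerovitch}.  He proved that an embedding into the
$n$-cubical shift forces $\dim(X,G)\leq n$, and that this accounts for all
the obstructions known at the time.  Conversely, for every countable group,
he proved that $\dim(X,G)<n/2$ gives an \emph{almost embedding}, that is, an
orbit map which is a measure isomorphism for each invariant probability
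measure \cite[Theorem~10.1]{Meyerovitch}.  This leaves two questions about
actions of countable groups.
\begin{enumerate}[label=\textup{(Q\arabic*)},leftmargin=3.5em]
\item Does $\dim(X,G)<n/2$ imply that $X$ embeds into the $n$-cubical shift?
\item Does $\dim(X,G)<\infty$ imply that $X$ embeds into some cubical shift?
\end{enumerate}

The known cases pointed to a positive answer.  Both implications hold for
distal actions of any countable group \cite[Section~10]{Meyerovitch}.
Every free action of a countably infinite group on a finite-dimensional
compactum embeds into the $1$-cubical shift \cite{GutmanLevinMeyerovitch}.
Most recently, Shi answered both questions affirmatively for all actions of
$\bbZ$ \cite[Theorem~1.1 and Corollary~1.2]{Shi}.

We show that in general the answer to both questions is negative, even for
free minimal actions of dimension zero.  Let $F_r$ be the free group of rank
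$r$, and let $F_\infty$ be the free group of countably infinite rank.

\begin{theorem}\label{thm:main}
Let $2\leq r\leq\infty$.  There is a free minimal action of $F_r$ on a
compact metrizable space $X$, with an invariant probability measure, such
that
\[
   \dim(X,F_r)=0
\]
and $X$ does not embed equivariantly into $([0,1]^n)^{F_r}$ for any integer
$n<r$.
\end{theorem}

\begin{corollary}\label{cor:questions}
The answer to \textup{(Q1)} is negative for $G=F_r$ whenever $1\leq n<r$.
The answer to \textup{(Q2)} is negative for $G=F_\infty$.
\end{corollary}

If freeness and minimality are not required, there is an explicit example.
We treat it first, because it displays the obstruction without any inductive
construction.  Write $\bbT=\bbR/\bbZ$.

\begin{theorem}\label{thm:torus}
Let $2\leq r\leq\infty$, let $S$ be a free basis of $F_r$, and let $\alpha$
be irrational.  The shift action of $F_r$ on
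\[
   X_\alpha=\bigl\{\theta\in(\bbT^S)^{F_r}:
   \theta_{sg,s}=\theta_{g,s}+\alpha
   \text{ for all }g\in F_r,\ s\in S\bigr\}
\]
has dynamical dimension zero, and it does not embed equivariantly into
$([0,1]^n)^{F_r}$ for any integer $n<r$.
\end{theorem}

The bound $r$ is exact.  When $r$ is finite, both systems embed into the
$r$-cubical shift; this follows by applying Shi's theorem along each
generator (Corollary~\ref{cor:sharp}).  We do not address (Q1) for amenable
groups or (Q2) for finitely generated groups.

\subsection{Idea of the proof}

Matchings appear both in our proof and in that of \cite{Shi}.  There, a point
is coded by a sequence with few active coordinates.  Hall's theorem matches
these coordinates, with bounded displacement, to the $n$ output coordinates
available at each time \cite[Lemma~4.5]{Shi}.  A generic convolution then
turns the matchings into an injective map.  In the opposite direction,
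we show that an embedding produces matchings of bounded displacement, and
that on a tree these can be combined into one equivariant integer-valued
flow.

We work with bundles of cubes over a zero-dimensional system $Z$.  Over
$z\in Z$, the site $g$ carries $m(gz)$ free coordinates.  Suppose that $I_f$
separates the opposite faces of each cube.  Give each free coordinate its
own grid in each nearby output coordinate, with different grids disjoint.
The preimages of the grids belonging to a coordinate $h$ form a wall between
the two $h$-faces.  At a point lying on all the walls, every free coordinate
occupies an output coordinate of its own.  This is a matching of the kind
used by Shi.

The matching depends on the point of the cube, and the main step is to remove
this dependence.  An edge of the Cayley tree divides the free coordinates
between two players.  One player wants the net number of matched pairs
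crossing the edge to be large, and the other wants it to be small.  A
cohomological form of the game of Hex gives this game an integer value, which
depends continuously on $z$.  The half-trees around a vertex are disjoint, so
their players can all achieve their values at one point of the cube.  The
result is a family of continuous \emph{integer-valued} functions $c_s$ with
\begin{equation}\label{eq:flow}
   m(z)+\sum_{s\in S}\bigl(c_s(s^{-1}z)-c_s(z)\bigr)\leq n
   \qquad(z\in Z).
\end{equation}

Invariant measures detect only whether \eqref{eq:flow} can be solved, up to
an arbitrarily small error, by real-valued functions.  To exploit the
difference, we place free coordinates very sparsely along the lines of each
generator $s$.  An integer flow must leave a whole unit somewhere on every
such line.  By a lemma of Marks \cite{Marks}, for a suitable $Z$ the lines of
$n+1$ different generators leave their units at a common site.  This
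contradicts \eqref{eq:flow}.

Several ingredients are borrowed.  Disjoint grids go back to Kolmogorov and
Ostrand \cite{Ostrand}.  The Hex theorem \cite{Gale} and the use of cup
products in covering theorems for cubes are classical; see \cite{Ivanov}.
Our game value is modelled on the min-max selectors of Viterbo
\cite{Viterbo}.  Combining strategies on half-trees is the method of
\cite{Marks}.  The closest negative results known to us are the failures of
dynamical comparison found by Ara and Exel \cite{AraExel} and, for minimal
actions of $F_\infty$, by Boldrini and Prasad \cite{BoldriniPrasad}.  They
concern rearrangements of clopen sets, whereas here all continuous maps $f$
have to be excluded.  For zero-dimensional actions of amenable groups,
comparison always holds \cite{GlasnerLiu}.

\subsection{Organization of the paper}

Section~\ref{sec:preliminaries} contains the definitions.
Section~\ref{sec:tools} introduces the game on a cube and the base system.
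In Section~\ref{sec:flow} we prove \eqref{eq:flow} and derive a criterion
for non-embeddability.  Theorem~\ref{thm:torus} is proved in
Section~\ref{sec:torus}, and Theorem~\ref{thm:main} in
Section~\ref{sec:main}.  Section~\ref{sec:applications} collects
consequences, and Section~\ref{sec:sharpness} gives the matching upper bound.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Basic notation}

Let $G$ be a countable group with identity $e$.  A \emph{$G$-system} is a
nonempty compact metrizable space on which $G$ acts by homeomorphisms.  The
shift on $A^G$ is given by $(gw)_h=w_{hg}$.  With this convention, the
continuous equivariant maps from a $G$-system $X$ to $([0,1]^n)^G$ are
exactly the orbit maps $I_f$ with $f\in C(X,[0,1]^n)$.  Euclidean spaces
carry the maximum norm.  We write $\one[\,\cdot\,]$ for the indicator of a
condition, and $\bbN=\{0,1,2,\ldots\}$.

From now on $S$ is a set of cardinality $r$, finite or countably infinite,
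and $F$ is the free group with basis $S$.  The \emph{Cayley tree} has vertex
set $F$ and edges $\{v,sv\}$, where $v\in F$ and $s\in S$.  Right
multiplications are automorphisms of this tree.

\subsection{Dynamical dimension}

Let $\Prob(X,G)$ be the set of invariant Borel probability measures of a
$G$-system $X$.  When this set is nonempty, Meyerovitch's dynamical dimension
is
\[
   \dim(X,G)=\sup_{\mathcal U}\ \inf_{\mathcal V}\
   \sup_{\mu\in\Prob(X,G)}
   \int_X\Bigl(-1+\sum_{V\in\mathcal V}\one_V\Bigr)\,d\mu .
\]
Here $\mathcal U$ runs over the finite open covers of $X$, and $\mathcal V$
over the finite open covers refining $\mathcal U$.  The system has the
\emph{small boundary property} if the open sets whose boundaries are null for
all $\mu\in\Prob(X,G)$ form a basis.  For such systems $X$, that is, when
$\Prob(X,G)\neq\varnothing$, \cite[Theorem~5.1]{Meyerovitch} states that
\begin{equation}\label{eq:sbp}
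   \dim(X,G)=0
   \quad\Longleftrightarrow\quad
   X\text{ has the small boundary property}.
\end{equation}

\subsection{Cube bundles}

Let $Z$ be a zero-dimensional $F$-system, and let $\bM=(M_i)_{i\in J}$ be a
finite family of clopen subsets of $Z$.  The associated \emph{cube bundle} is
the $F$-system
\[
   X_{\bM}=\bigl\{(z,w)\in Z\times([0,1]^J)^F:
   w_{g,i}=0\text{ whenever }gz\notin M_i\bigr\}.
\]
Its fiber over $z$ is the cube $Q_z=[0,1]^{H_z}$, where
\[
   H_z=\{(g,i)\in F\times J:gz\in M_i\}.
\]
We call $(g,i)\in H_z$ a \emph{free coordinate at the site $g$}.  The number
of free coordinates at $g$ is $m(gz)$, where $m=\sum_{i\in J}\one_{M_i}$.

\begin{definition}
A map $f\in C(X_{\bM},[0,1]^n)$ \emph{separates opposite faces} if
$I_f(z,w)\neq I_f(z,w')$ whenever $(z,w),(z,w')\in X_{\bM}$ satisfy
$w_{e,i}=0$ and $w'_{e,i}=1$ for some $i\in J$.
\end{definition}

\section{Technical tools}\label{sec:tools}

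\subsection{A game on a cube}

We use \v Cech cohomology of compact pairs with coefficients in $\bbZ/2$.
Besides exactness and homotopy invariance, we need the following standard
facts; see \cite[Chapter~II]{Bredon}.  For closed subsets $A,B$ of a compact
space $Q$, restriction gives an isomorphism
$\check H^*(A\cup B,B)\cong\check H^*(A,A\cap B)$, and there is a natural cup
product
\[
   \check H^*(Q,A)\otimes\check H^*(Q,B)\longrightarrow\check H^*(Q,A\cup B).
\]
By the K\"unneth theorem, the cross product of two nonzero classes is nonzero.

Let $H$ be a finite set and $Q=[0,1]^H$.  For $L\subseteq H$, put
\[
   \partial_LQ=\{w\in Q:w_h\in\{0,1\}\text{ for some }h\in L\}.
\]
Let $\omega_h$ be the pullback of the generator of
$\check H^1([0,1],\{0,1\})$ under the $h$-th projection, and let
\[
   \omega_L=\prod_{h\in L}\omega_h\in\check H^{|L|}(Q,\partial_LQ),
   \qquad\omega_\varnothing=1.
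\]
Each $\omega_L$ is nonzero.  For a closed set $C\subseteq Q$, write
$\omega_L|_C$ for the restriction of $\omega_L$ to $(C,C\cap\partial_LQ)$.

\begin{definition}\label{def:winning}
An open set $U\subseteq Q$ is \emph{$L$-winning} if
$\omega_L|_{Q\setminus U}=0$.
\end{definition}

Informally, a player who controls the coordinates in $L$ can force the point
into $U$.  The set $Q$ is always winning, and the empty set never is.

Suppose that $H\subseteq H'$ are finite, $L'\subseteq H'$, and $L=L'\cap H$.
The restriction of $\omega_{L'}$ to $C\times[0,1]^{H'\setminus H}$ is the
cross product $\omega_L|_C\times\omega_{L'\setminus L}$.  So $U$ is
$L$-winning if and only if $U\times[0,1]^{H'\setminus H}$ is $L'$-winning.
Definition~\ref{def:winning} therefore extends to a countable set $H$ and an
arbitrary $L\subseteq H$, provided that $U$ is an \emph{open cylinder}, that
is, an open set depending on finitely many coordinates.  One tests the
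condition on any finite set $W$ of coordinates that determines $U$, with
$L\cap W$ in place of $L$.

\begin{lemma}\label{lem:hex}
Let $H$ be countable and $Q=[0,1]^H$.  All the sets $U,U',U_i$ below are open
cylinders.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item Let $h\in H$.  Suppose that a continuous map
$\chi\colon Q\setminus U\to\{0,1\}$ satisfies $\chi(w)=w_h$ whenever
$w_h\in\{0,1\}$.  Then $U$ is $\{h\}$-winning.
\item If $L_1,\ldots,L_k\subseteq H$ are pairwise disjoint and $U_i$ is
$L_i$-winning for each $i$, then $U_1\cap\cdots\cap U_k\neq\varnothing$.
\item If $H=L\sqcup L'$ and $Q=U\cup U'$, then $U$ is $L$-winning or $U'$ is
$L'$-winning.
\end{enumerate}
\end{lemma}

\begin{proof}
By passing to the face on which all irrelevant coordinates vanish, we may
assume that $H$ is finite.  The case $H=\varnothing$ is trivial.

(i) Let $C=Q\setminus U$.  The $h$-th projection
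$(C,C\cap\partial_{\{h\}}Q)\to([0,1],\{0,1\})$ is linearly homotopic to
$\chi$ as a map of pairs.  Since $\chi$ takes values in $\{0,1\}$, we get
$\omega_h|_C=0$.

(ii) Let $C_i=Q\setminus U_i$ and $L=\bigcup_iL_i$.  By excision and the exact
sequence of a triple, $\omega_{L_i}$ comes from
$\check H^*(Q,C_i\cup\partial_{L_i}Q)$.  Hence
$\omega_L=\prod_i\omega_{L_i}$ comes from
$\check H^*(Q,\bigcup_iC_i\cup\partial_LQ)$.  Since $\omega_L\neq0$, the sets
$C_i$ do not cover $Q$.

(iii) The compact sets $C=Q\setminus U$ and $C'=Q\setminus U'$ are disjoint.
Put
\[
   B=\bigl((C\cap\partial_LQ)\times C'\bigr)\cup
     \bigl(C\times(C'\cap\partial_{L'}Q)\bigr),
\]
and define $p\colon(C\times C',B)\to(Q,\partial_HQ)$ by
$p(x,y)=(x|_L,y|_{L'})$.  Then
$p^*\omega_H=\omega_L|_C\times\omega_{L'}|_{C'}$.  By the K\"unneth theorem,
it is enough to prove that $p^*=0$.

For $0\leq t\leq1$, define $\Phi_t\colon C\times C'\to[-1,1]^H$ by
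\[
   \Phi_t(x,y)_h=
   \begin{cases}
      x_h-ty_h-(1-t)/2,&h\in L,\\
      y_h-tx_h-(1-t)/2,&h\in L'.
   \end{cases}
\]
The map $\Phi_1$ has no zero, because $C\cap C'=\varnothing$.  If $t<1$ and
$u\in[0,1]$, then $0<tu+(1-t)/2<1$, so $\Phi_t$ has no zero on $B$.  By
compactness there is $0<\varepsilon<1/2$ such that the set
$N=\{\xi\in[-1,1]^H:\|\xi\|\geq\varepsilon\}$ contains $\Phi_1(C\times C')$
and every $\Phi_t(B)$.  Thus $\Phi_t$ is a homotopy of maps of pairs
\[
   (C\times C',B)\longrightarrow([-1,1]^H,N),
\]
and $\Phi_0^*=\Phi_1^*=0$.  Finally, $\Phi_0$ is $p$ followed by the
translation $w\mapsto(w_h-1/2)_h$.  This translation gives homotopy
equivalences $Q\to[-1,1]^H$ and $\partial_HQ\to N$, so it induces an
isomorphism in relative cohomology.  Therefore $p^*=0$.
\end{proof}

A \emph{payoff} is a bounded lower semicontinuous function
$\gamma\colon Q\to\bbZ$ that depends on finitely many coordinates.  Its
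superlevel sets $\{\gamma\geq t\}=\{\gamma>t-1\}$, $t\in\bbZ$, are open
cylinders.  Its \emph{value} for $L\subseteq H$ is the integer
\[
   \val_L(\gamma)=\max\bigl\{t\in\bbZ:\{\gamma\geq t\}
   \text{ is $L$-winning}\bigr\}.
\]

\begin{lemma}\label{lem:value}
If $H=L\sqcup L'$ and the payoffs $\gamma,\gamma'$ satisfy
$\gamma+\gamma'\geq0$, then
\[
   \val_L(\gamma)+\val_{L'}(\gamma')\geq0.
\]
\end{lemma}

\begin{proof}
Let $t=\val_L(\gamma)$.  The sets $\{\gamma\geq t+1\}$ and
$\{\gamma'\geq-t\}$ cover $Q$, and the first is not $L$-winning.  By
Lemma~\ref{lem:hex}(iii), the second is $L'$-winning.
\end{proof}

\subsection{The base system}\label{sec:base}

Let
\[
   \Omega=\bigl\{z\in(\{0,1,2\}^{F\setminus\{e\}})^F:
   z_{ag}(a)\neq z_g(a)\text{ for all }g\in F,\ a\neq e\bigr\}.
\]
A point of $\Omega$ is a choice of a proper $3$-coloring of each line
$\langle a\rangle g$, for every $a\neq e$.  This is a zero-dimensional
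$F$-system.  It is free, since $(az)_e(a)\neq z_e(a)$.  It has an invariant
probability measure: independently for each $a$ and each line
$\langle a\rangle g$, choose one of the two alternating $\{0,1\}$-colorings
with equal probability.

Suppose that $F$ acts on a space $Y$, and that for each $a\neq e$ we have a
map $\chi_a\colon Y\to\{0,1,2\}$ with $\chi_a(ay)\neq\chi_a(y)$ for all $y$.
Then
\begin{equation}\label{eq:map-to-base}
   \pi(y)_g(a)=\chi_a(gy)
\end{equation}
defines an equivariant map $\pi\colon Y\to\Omega$.  It is continuous, or
Borel, if all the $\chi_a$ are.

The next lemma consists of two standard greedy constructions; compare
\cite{Bernshteyn}.

\begin{lemma}\label{lem:greedy}
Let $M\subseteq\Omega$ be clopen.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item For every finite symmetric $K\subseteq F\setminus\{e\}$, there is a
clopen $B\subseteq M$ with $B\cap KB=\varnothing$ and $M\subseteq B\cup KB$.
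\item Let $a\neq e$, and let $\chi\colon M\to\{0,1,2\}$ be continuous, with
$\chi(az)\neq\chi(z)$ whenever $z,az\in M$.  Then $\chi$ has a continuous
extension to $\Omega$ with $\chi(az)\neq\chi(z)$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Omega$ is compact, free and zero-dimensional, it has a clopen
partition $P_1,\ldots,P_k$ with $P_i\cap KP_i=\varnothing$ for all $i$.  For
(i), put $B_0=\varnothing$,
$B_i=B_{i-1}\cup\bigl((M\cap P_i)\setminus KB_{i-1}\bigr)$, and $B=B_k$.  For
(ii), take $K=\{a,a^{-1}\}$.  For $i=1,\ldots,k$ in turn, give each
$z\in P_i\setminus M$ the least color not already assigned to $az$ or
$a^{-1}z$.
\end{proof}

For $s\in S$, an \emph{$s$-section} is a clopen set $M\subseteq\Omega$ that
meets every $\langle s\rangle$-orbit.  By compactness it has \emph{bounded
gaps}: for some $\ell$, it meets every segment $z,sz,\ldots,s^{\ell-1}z$.  It
is \emph{$N$-separated} if $M,sM,\ldots,s^{N-1}M$ are pairwise disjoint.  By
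Lemma~\ref{lem:greedy}(i) with $K=\{s^j:0<|j|<N\}$, every $s$-section contains
an $N$-separated $s$-section.

\subsection{Sections have a common point}

For a countable group $\Gamma$, let $\Free(\bbN^\Gamma)$ be the set of points
of $\bbN^\Gamma$ with trivial stabilizer under the shift.

\begin{markslemma}[{\cite[Lemma~2.1]{Marks}}]
Let $\Gamma,\Delta$ be countable groups, and let
$A\subseteq\Free(\bbN^{\Gamma*\Delta})$ be Borel.  Then there is a continuous
$\Gamma$-equivariant injection of $\Free(\bbN^\Gamma)$ into $A$, or there is a
continuous $\Delta$-equivariant injection of $\Free(\bbN^\Delta)$ into
$\Free(\bbN^{\Gamma*\Delta})\setminus A$.
\end{markslemma}

The following is a form of Marks's theorem on disjoint complete sections.

\begin{lemma}\label{lem:sections}
Let $S'\subseteq S$ be finite, and let $A_s$ be an $s$-section for each
$s\in S'$.  Then $\bigcap_{s\in S'}A_s\neq\varnothing$.
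\end{lemma}

\begin{proof}
A Borel graph of degree at most two has a Borel proper $3$-coloring
\cite{KechrisSoleckiTodorcevic}.  Apply this, for each $a\neq e$, to the graph
on $\Free(\bbN^F)$ with edges $\{y,ay\}$.  Then \eqref{eq:map-to-base} gives a
Borel equivariant map $\Free(\bbN^F)\to\Omega$.  After taking preimages, it
suffices to treat Borel sets $A_s\subseteq\Free(\bbN^F)$ such that $A_s$ meets
every $\langle s\rangle$-orbit.

We do this for all bases $S$ by induction on $|S'|$.  The case $|S'|\leq1$ is
clear.  Otherwise pick $s\in S'$, and write $F=\Gamma*\Delta$ with
$\Gamma=\langle S\setminus\{s\}\rangle$ and $\Delta=\langle s\rangle$.  The
complement of $A_s$ contains no $\Delta$-orbit.  So Marks's Lemma gives a
continuous $\Gamma$-equivariant map $\Free(\bbN^\Gamma)\to A_s$.  For
$t\in S'\setminus\{s\}$, the preimage of $A_t$ meets every
$\langle t\rangle$-orbit in $\Free(\bbN^\Gamma)$.  By induction these
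preimages have a common point.  Its image lies in $\bigcap_{t\in S'}A_t$.
\end{proof}

\section{From embeddings to integer flows}\label{sec:flow}

\subsection{The flow theorem}

The next theorem is the main step of the paper.

\begin{theorem}\label{thm:flow}
Let $Z$ be a zero-dimensional $F$-system, let $\bM=(M_i)_{i\in J}$ be a finite
family of clopen subsets of $Z$, and let $m=\sum_i\one_{M_i}$.  Suppose that
some $f\in C(X_{\bM},[0,1]^n)$ separates opposite faces.  Then there are
functions $c_s\in C(Z,\bbZ)$, $s\in S$, all but finitely many of them zero,
such that
\[
   m(z)+\sum_{s\in S}\bigl(c_s(s^{-1}z)-c_s(z)\bigr)\leq n
   \qquad(z\in Z).
\]
\end{theorem}

\begin{proof}
We may assume that $m$ is not identically zero.

\medskip
\noindent\textbf{Step 1: Reduction to a local map.}
Let $P$ be the compact set of pairs $((z,w),(z,w'))$ of points of $X_{\bM}$
with $w_{e,i}=0$ and $w'_{e,i}=1$ for some $i$.  The map $I_f$ separates every
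pair in $P$.  By compactness there are a finite set $E\subseteq F$ and
$\delta>0$ such that
\[
   \max_{a\in E}\|f(ax)-f(ax')\|>3\delta\qquad((x,x')\in P).
\]
Extend $f$ continuously to $Z\times([0,1]^J)^F$.  By uniform continuity, $f$
is within $\delta$ of a continuous $[0,1]^n$-valued map of the form
\[
   f'(z,w)=\varphi\bigl(\zeta(z),w|_D\bigr),
\]
where $D\subseteq F$ is finite and $\zeta$ is a continuous map from $Z$ to a
finite set.  Then
\begin{equation}\label{eq:gap}
   \max_{a\in E}\|f'(ax)-f'(ax')\|>\delta\qquad((x,x')\in P).
\end{equation}

Fix $z\in Z$ until Step~5.  An \emph{output coordinate} is a pair
$(v,b)\in F\times\{1,\ldots,n\}$.  For $w\in Q_z$, let $y_{v,b}(w)$ be the
$b$-th component of $f'(vz,vw)$.  This is a continuous function of the
coordinates of $w$ at the sites in $Dv$.

\medskip
\noindent\textbf{Step 2: Walls and matchings.}
Choose, independently of $z$, pairwise disjoint grids
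\[
   \Lambda_{i,a}=\lambda_{i,a}+\delta\bbZ\subset\bbR
   \qquad((i,a)\in J\times E).
\]
Choose $\eta>0$ so that distinct grids are at distance at least $2\eta$.  Let
$R$ be the largest word length of an element of $E$, and fix numbers
\[
   0<t_0<t_1<\cdots<t_R<\eta.
\]

A \emph{route} is a tuple $\rho=(g,i,a,b)$ with $(g,i)\in H_z$, $a\in E$ and
$1\leq b\leq n$.  It starts at the free coordinate $(g,i)$ and ends at the
output coordinate $(ag,b)$.  Its vertices are those of the geodesic
\[
   g=v_0,\ v_1,\ \ldots,\ v_\ell=ag
\]
in the Cayley tree, where $\ell\leq R$ is the length of $a$.  Since
$v_pg^{-1}$ is a terminal subword of $a$, only finitely many routes visit a
given vertex.  Put
\[
   u_\rho(w)=\dist\bigl(y_{ag,b}(w),\Lambda_{i,a}\bigr)\qquad(w\in Q_z).
\]
A route ending at a given output coordinate is determined by $(i,a)$.  By the
choice of $\eta$, for every $w\in Q_z$ and every output coordinate $(v,b)$,
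\begin{equation}\label{eq:capacity}
   \#\{\rho\text{ ending at }(v,b):u_\rho(w)<\eta\}\leq1.
\end{equation}

For $h=(g,i)\in H_z$, define the \emph{wall}
\[
   U_h=\bigcup_{\rho\text{ starting at }h}\{w\in Q_z:u_\rho(w)<t_0\}.
\]
It is an open cylinder, and we claim that it is $\{h\}$-winning.  On
$Q_z\setminus U_h$, each function $y_{ag,b}$ avoids the grid $\Lambda_{i,a}$.
So the map
\[
   \kappa(w)=\Bigl(\bigl\lfloor(y_{ag,b}(w)-\lambda_{i,a})/\delta
   \bigr\rfloor\Bigr)_{a\in E,\ 1\leq b\leq n}
\]
is locally constant there.  If $w_h=0$ and $w'_h=1$, then the pair
$(g(z,w),g(z,w'))$ belongs to $P$, and \eqref{eq:gap} gives
$\kappa(w)\neq\kappa(w')$.  For $w\notin U_h$, put $\chi(w)=1$ if
$\kappa(w)=\kappa(w')$ for some $w'\notin U_h$ with $w'_h=1$, and $\chi(w)=0$
otherwise.  Lemma~\ref{lem:hex}(i) applies to $\chi$ and proves the claim.

\medskip
\noindent\textbf{Step 3: The payoff of an edge.}
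For adjacent vertices $v'$ and $v$, define the net inflow from $v'$ to $v$ by
\[
   \gamma_{v',v}
   =\sum_{\substack{(\rho,p)\\(v_{p-1},v_p)=(v',v)}}\one[u_\rho<t_p]
   \ -\sum_{\substack{(\rho,p)\\(v_p,v_{p+1})=(v,v')}}\one[u_\rho\leq t_p],
\]
where $v_0,v_1,\ldots$ are the vertices of $\rho$.  The sums are finite.  Open
sets occur with a plus sign and closed sets with a minus sign, so
$\gamma_{v',v}$ is a payoff on $Q_z$.  Let $S_0\subseteq S$ be the finite set
of generators that occur in the reduced words of $E$.  Then $\gamma_{v',v}=0$
unless $v'\in S_0^{\pm1}v$.

A route with $(v_{p-1},v_p)=(v',v)$ contributes $\one[u_\rho<t_p]$ to
$\gamma_{v',v}$ and $-\one[u_\rho\leq t_{p-1}]$ to $\gamma_{v,v'}$.  These two
contributions have nonnegative sum, because $t_{p-1}<t_p$.  The same holds for
routes crossing the edge in the other direction.  Hence
\begin{equation}\label{eq:edge}
   \gamma_{v',v}+\gamma_{v,v'}\geq0\qquad\text{on }Q_z.
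\end{equation}

Next fix a vertex $v$.  A route of length $\ell$ with $v_p=v$ contributes
\[
   \one[p>0]\,\one[u_\rho<t_p]-\one[p<\ell]\,\one[u_\rho\leq t_p]
\]
to $\sum_{v'}\gamma_{v',v}$.  In each of the four cases $0<p<\ell$,
$0=p<\ell$, $0<p=\ell$ and $0=p=\ell$, this is at most
\[
   \one[p=\ell]\,\one[u_\rho<\eta]-\one[p=0]\,\one[u_\rho<t_0].
\]
Sum over the routes that visit $v$.  By \eqref{eq:capacity}, the first terms
add up to at most $n$.  If $w$ lies in $U_h$ for every free coordinate $h$ at
$v$, then the subtracted terms add up to at least $m(vz)$.  For such $w$ we
obtain
\begin{equation}\label{eq:vertex}
   m(vz)+\sum_{v'\in S_0^{\pm1}v}\gamma_{v',v}(w)\leq n.
\end{equation}

\medskip
\noindent\textbf{Step 4: The value of an edge.}
Let $L_{v',v}\subseteq H_z$ be the set of free coordinates whose site is
closer to $v'$ than to $v$.  Define
\[
   c_z(v',v)=\val_{L_{v',v}}(\gamma_{v',v})\in\bbZ.
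\]
We have $H_z=L_{v',v}\sqcup L_{v,v'}$.  So \eqref{eq:edge} and
Lemma~\ref{lem:value} give
\begin{equation}\label{eq:edge-value}
   c_z(v',v)+c_z(v,v')\geq0.
\end{equation}

Fix $v$.  Because the Cayley graph is a tree, the sets $L_{v',v}$ with
$v'\in S_0^{\pm1}v$ are pairwise disjoint.  None of them contains a free
coordinate at $v$.  The set $\{\gamma_{v',v}\geq c_z(v',v)\}$ is
$L_{v',v}$-winning by definition, and $U_h$ is $\{h\}$-winning for each free
coordinate $h$ at $v$.  By Lemma~\ref{lem:hex}(ii), all these sets have a
common point $w$.  Evaluating \eqref{eq:vertex} at $w$ gives
\begin{equation}\label{eq:vertex-value}
   m(vz)+\sum_{v'\in S_0^{\pm1}v}c_z(v',v)\leq n.
\end{equation}

\medskip
\noindent\textbf{Step 5: Dependence on the base point.}
Put $c_s(z)=c_z(e,s)$ for $s\in S_0$, and $c_s=0$ for $s\notin S_0$.  The
payoff $\gamma_{e,s}$ involves only free coordinates whose sites lie in a
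finite set independent of $z$.  These free coordinates, and the payoff as a
function of them, are determined by $\zeta(gz)$ and $\one_{M_i}(gz)$ for
finitely many $g$.  The value of a payoff can be computed on any finite set of
coordinates that determines it.  Therefore $c_s$ is locally constant.

For $g\in F$, the map $w\mapsto gw$ identifies $Q_z$ with $Q_{gz}$ and renames
the site $vg$ as $v$.  This identification preserves routes, payoffs and
half-trees, so
\[
   c_{gz}(v',v)=c_z(v'g,vg).
\]
In particular, $c_z(s^{-1},e)=c_s(s^{-1}z)$ for $s\in S_0$.  Also
$c_z(s,e)\geq-c_s(z)$ by \eqref{eq:edge-value}.  The theorem now follows from
\eqref{eq:vertex-value} with $v=e$.
\end{proof}

\subsection{A criterion for non-embeddability}

We now take $Z=\Omega$.  In the next proposition the sections may be
arbitrarily sparse.

\begin{proposition}\label{prop:lower}
Let $J\subseteq S$ be finite, and let $\bM=(M_s)_{s\in J}$, where $M_s$ is an
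$s$-section.  If some $f\in C(X_{\bM},[0,1]^n)$ separates opposite faces, then
$n\geq|J|$.
\end{proposition}

\begin{proof}
Take the functions $c_s$ from Theorem~\ref{thm:flow}.  Let $S'\supseteq J$ be
a finite subset of $S$ with $c_s=0$ for $s\notin S'$, and put
$M_s=\varnothing$ for $s\in S'\setminus J$.  The continuous integer-valued
functions
\[
   m_s=\one_{M_s}+c_s\circ s^{-1}-c_s\qquad(s\in S')
\]
satisfy $\sum_{s\in S'}m_s\leq n$.  For all $z\in\Omega$ and $N\geq1$,
\[
   \sum_{j=1}^{N}m_s(s^jz)
   =\#\{1\leq j\leq N:s^jz\in M_s\}+c_s(z)-c_s(s^Nz).
\]
If $s\in J$, the right side tends to $+\infty$ with $N$, because $M_s$ has
bounded gaps.  Since $m_s$ is integer-valued, $\{m_s\geq1\}$ is then an
$s$-section.  If $s\in S'\setminus J$, the right side is bounded, so
$\{m_s\geq0\}$ is an $s$-section.  By Lemma~\ref{lem:sections}, these sections
have a common point $z$.  Thus $|J|\leq\sum_{s\in S'}m_s(z)\leq n$.
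\end{proof}

Our examples are limits of cube bundles, so we need a limiting form of this
bound.

\begin{proposition}\label{prop:criterion}
Let $X$ be a subsystem of an $F$-system $Y$, and let $J\subseteq S$ be finite.
For $s\in J$, let $C_s^0$ and $C_s^1$ be disjoint closed subsets of $Y$.
Suppose that for every $N\geq1$ there are a family $\bM^N=(M_s^N)_{s\in J}$,
with $M_s^N$ an $s$-section, and a continuous equivariant map
$\iota_N\colon X_{\bM^N}\to Y$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item If $z\in M_s^N$ and $w_{e,s}=t\in\{0,1\}$, then
$\iota_N(z,w)\in C_s^t$.
\item If $y_N\in\iota_N(X_{\bM^N})$ for all $N$, then every subsequential
limit of $(y_N)$ lies in $X$.
\end{enumerate}
Then $X$ does not embed equivariantly into $([0,1]^n)^F$ for any $n<|J|$.
\end{proposition}

\begin{proof}
Let $n<|J|$ and $f\in C(X,[0,1]^n)$.  Extend $f$ to $Y$ by Tietze's theorem.
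By Proposition~\ref{prop:lower}, $f\circ\iota_N$ does not separate opposite
faces.  If a point $(z,w')$ of $X_{\bM^N}$ has $w'_{e,s}=1$, then
$z\in M_s^N$.  So by (a) there are $s_N\in J$ and points
$y_N\in C_{s_N}^0$ and $y'_N\in C_{s_N}^1$ in the image of $\iota_N$ with
$I_f(y_N)=I_f(y'_N)$.  Along a subsequence, $s_N=s$ is constant, $y_N\to y$
and $y'_N\to y'$.  Then $y,y'\in X$ by (b), and $I_f(y)=I_f(y')$.  These points
are distinct, since $y\in C_s^0$ and $y'\in C_s^1$.
\end{proof}

\section{The toral example}\label{sec:torus}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
A point of $X_\alpha$ is a choice of one phase on each line
$\langle s\rangle g$, for each $s\in S$.  Independent uniformly distributed
phases give an invariant probability measure.

Let $\mu$ be any invariant probability measure.  The distribution of
$\theta_{g,s}$ under $\mu$ does not depend on $g$.  Since
$\theta_{sg,s}=\theta_{g,s}+\alpha$, it is invariant under an irrational
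rotation, so it is Lebesgue measure.  Hence every open set defined by placing
finitely many coordinates in open arcs has $\mu$-null boundary.  These sets
form a basis, so $\dim(X_\alpha,F)=0$ by \eqref{eq:sbp}.

Let $n<r$, and choose $J\subseteq S$ with $|J|=n+1$.  We apply
Proposition~\ref{prop:criterion} with
\[
   Y=(\bbT^S)^F,\qquad C_s^t=\{\theta\in Y:\theta_{e,s}=t/2\}.
\]
Given $N$, choose an $N$-separated $s$-section $M_s^N$ for every $s\in S$, and
put $\bM^N=(M_s^N)_{s\in J}$.  Let $(z,w)\in X_{\bM^N}$, and set $w_{g,s}=0$
for $s\notin J$.  We define $\theta=\iota_N(z,w)$ by interpolation.  If $gz$
and $s^\ell gz$ are consecutive visits of an $\langle s\rangle$-orbit to
$M_s^N$, put
\[
   \theta_{s^jg,s}=j\alpha+\frac{w_{g,s}}2
   +\frac j\ell\left(\frac{w_{s^\ell g,s}-w_{g,s}}2-\{\ell\alpha\}\right)
   \pmod 1
   \qquad(0\leq j\leq\ell),
\]
where $\{\ell\alpha\}\in[0,1)$ is the fractional part.  For $j=0$ and $j=\ell$
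this gives $w_{g,s}/2$ and $w_{s^\ell g,s}/2$.  So the definition is consistent
and (a) holds.  The map $\iota_N$ is equivariant.  It is continuous because
each $M_s^N$ is clopen with bounded gaps.  Since $\ell\geq N$, each difference
$\theta_{sg,s}-\theta_{g,s}$ is within $2/N$ of $\alpha$ in $\bbT$.  This
gives (b) and completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We obtain a minimal system by fixing more and more coordinates of a full
shift, in the manner of Lindenstrauss and Weiss \cite{LindenstraussWeiss}.
Here the density of the remaining free coordinates tends to zero.  What we
preserve is that, at each stage, they occur on every line.

\subsection{Templates}

\begin{definition}
A \emph{template} is a family $\tau=(\tau_s)_{s\in S}$ of locally constant
maps
\[
   \tau_s\colon\Omega\longrightarrow(\bbQ\cap[0,1])\cup\{\star\}
\]
such that $M_s(\tau)=\tau_s^{-1}(\star)$ is an $s$-section for every $s$.  It
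defines the $F$-system
\[
   X(\tau)=\bigl\{(z,w)\in\Omega\times([0,1]^S)^F:
   w_{g,s}=\tau_s(gz)\text{ whenever }\tau_s(gz)\neq\star\bigr\}.
\]
A \emph{refinement} of $\tau$ is a template $\tau'$ together with a continuous
equivariant map $\pi\colon\Omega\to\Omega$ such that
$\tau'_s(z)=\tau_s(\pi z)$ whenever $\tau_s(\pi z)\neq\star$.
\end{definition}

A refinement gives a continuous equivariant map
$\widehat\pi\colon X(\tau')\to X(\tau)$, namely $\widehat\pi(z,w)=(\pi z,w)$.
This map need not be surjective.

\begin{lemma}\label{lem:refinement}
Let $\tau$ be a template, let $O\subseteq X(\tau)$ be open and nonempty, and
let $N\geq1$.  There is a refinement $(\tau',\pi)$ of $\tau$ such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item every $F$-orbit in $X(\tau')$ meets $\widehat\pi^{-1}(O)$;
\item $M_s(\tau')$ is $N$-separated for every $s\in S$.
\end{enumerate}
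\end{lemma}

\begin{proof}
\textbf{Step 1: The pattern.}
Choose $(z^0,w^0)\in O$ with all coordinates of $w^0$ rational.  There are
finite sets $D\subseteq F$ and $S_1\subseteq S$, and a neighborhood $V$ of
$z^0$, such that
\begin{equation}\label{eq:pattern}
   \{(z,w)\in X(\tau):z\in V,\ w=w^0\text{ on }D\times S_1\}\subseteq O.
\end{equation}
After shrinking $V$, we may assume that
\begin{equation}\label{eq:constant}
   \tau_s(gz)=\tau_s(gz^0)\qquad(z\in V,\ g\in D,\ s\in S_1),
\end{equation}
and that
\[
   V=\{z\in\Omega:z_g(a)=z^0_g(a)\text{ for all }g\in W,\ a\in A\}
\]
for some finite sets $W\supseteq D$ and $A\subseteq F\setminus\{e\}$.

\medskip
\noindent\textbf{Step 2: The markers.}
Choose $\ell$ so that, for each $s\in S_1$, the set $M_s(\tau)$ meets every
segment $z,sz,\ldots,s^{\ell-1}z$.  Put $\ell'=\ell(|D|+1)$ and
\[
   K_0=\{e\}\cup A\cup A^{-1}\cup\{s^j:s\in S_1,\ |j|<\ell'\}.
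\]
Apply Lemma~\ref{lem:greedy}(i) with $M=\Omega$ and
$K=W^{-1}K_0W\setminus\{e\}$.  We obtain a clopen set $B$ that meets every
$F$-orbit.  Moreover, for $k\in K_0$, $g,g'\in W$ and $b,b'\in B$,
\begin{equation}\label{eq:separated}
   kgb=g'b'\quad\Longrightarrow\quad kg=g'\text{ and }b=b'.
\end{equation}

\medskip
\noindent\textbf{Step 3: The map $\pi$.}
For $a\in A$, define $\chi_a$ on $WB$ by $\chi_a(gb)=z^0_g(a)$.  By
\eqref{eq:separated} with $k=e$, this is well defined and continuous.  By
\eqref{eq:separated} with $k=a$, and since $z^0\in\Omega$, we have
$\chi_a(az)\neq\chi_a(z)$ whenever $z,az\in WB$.  Extend $\chi_a$ to $\Omega$
by Lemma~\ref{lem:greedy}(ii).  For the remaining $a\neq e$, put
$\chi_a(z)=z_e(a)$.  Formula \eqref{eq:map-to-base} now defines a continuous
equivariant map $\pi\colon\Omega\to\Omega$ with $\pi(B)\subseteq V$.

\medskip
\noindent\textbf{Step 4: The new template.}
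Put
\[
   \tau''_s(gb)=w^0_{g,s}\qquad(s\in S_1,\ g\in D,\ b\in B),
\]
and let $\tau''_s(z)=\tau_s(\pi z)$ in all other cases.  For $s,g,b$ as in the
display, \eqref{eq:constant} gives $\tau_s(\pi(gb))=\tau_s(gz^0)$, which is
either $\star$ or $w^0_{g,s}$.  So $\tau''_s$ agrees with $\tau_s\circ\pi$
wherever the latter is not $\star$.

We check that $\tau''$ is a template.  If $s\notin S_1$, then
$M_s(\tau'')=\pi^{-1}(M_s(\tau))$ is an $s$-section.  Let $s\in S_1$, and
consider a segment $z,sz,\ldots,s^{\ell'-1}z$.  At least $|D|+1$ of its points
lie in $\pi^{-1}(M_s(\tau))$.  By \eqref{eq:separated}, its points in $DB$ all
lie in $Db$ for a single $b\in B$, so there are at most $|D|$ of them.  Hence
the segment meets $M_s(\tau'')$.

Finally, for each $s\in S$ choose an $N$-separated $s$-section
$M'_s\subseteq M_s(\tau'')$.  Let $\tau'_s=0$ on $M_s(\tau'')\setminus M'_s$
and $\tau'_s=\tau''_s$ elsewhere.  Then $(\tau',\pi)$ is a refinement of $\tau$
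satisfying (ii).  Every orbit in $X(\tau')$ contains a point $(b,w)$ with
$b\in B$.  For this point, $\pi b\in V$ and $w=w^0$ on $D\times S_1$.  Thus (i)
follows from \eqref{eq:pattern}.
\end{proof}

\subsection{The inverse limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a countable basis $\mathcal B$ of $\Omega\times([0,1]^S)^F$.  Let
$(i_j,O_j)_{j\in\bbN}$ be a list of all pairs in $\bbN\times\mathcal B$,
arranged so that $i_j\leq j$.

We construct templates $\tau^j$ and refinements $(\tau^{j+1},\pi_j)$ of
$\tau^j$.  Write $X_j=X(\tau^j)$, and for $i\leq j$ let
$p_{j,i}\colon X_j\to X_i$ be the composite of the maps $\widehat\pi_k$ with
$i\leq k<j$.  Start with $\tau^0_s\equiv\star$ for all $s$.  Given $\tau^j$,
let $O=p_{j,i_j}^{-1}(O_j)$ if this set is nonempty, and let $O=X_j$
otherwise.  Obtain $(\tau^{j+1},\pi_j)$ from Lemma~\ref{lem:refinement},
applied to this $O$ and to $N=j+1$.

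Put $Y=\Omega^{\bbN}\times([0,1]^S)^F$ and
\[
   X=\bigl\{((z^j)_{j\in\bbN},w)\in Y:
   z^j=\pi_j(z^{j+1})\text{ and }(z^j,w)\in X_j\text{ for all }j\bigr\}.
\]
This is the inverse limit of the nonempty compact spaces $X_j$, so it is an
$F$-system.  Let $p_j\colon X\to X_j$ be the projections.

\medskip
\noindent\textbf{Step 1: Freeness and minimality.}
The system $X$ is free, because it maps equivariantly to $\Omega$.  The sets
$p_i^{-1}(O)$ with $i\in\bbN$ and $O\in\mathcal B$ form a basis of $X$.
Suppose that $p_i^{-1}(O)$ is nonempty, and take $j$ with $(i_j,O_j)=(i,O)$.
Then $p_{j,i}^{-1}(O)$ is nonempty, so every orbit in $X_{j+1}$ meets
$p_{j+1,i}^{-1}(O)$.  Hence every orbit in $X$ meets $p_i^{-1}(O)$.  Therefore
$X$ is minimal.

\medskip
\noindent\textbf{Step 2: Invariant measures and dimension.}
Replacing every $\star$ by $0$ defines a continuous equivariant map
$\Omega\to X_j$.  Since $\Omega$ has an invariant probability measure, the
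compact sets $\Prob(X_j,F)$ are nonempty.  Their inverse limit is then
nonempty, and each of its elements defines an invariant probability measure on
$X$.

Let $s\in S$, and let $\mu$ be an $s$-invariant probability measure on $X$.  If
$w_{e,s}$ is irrational, then $z^j\in M_s(\tau^j)$ for all $j$.  For $j\geq1$
the section $M_s(\tau^j)$ is $j$-separated, so
$\mu\{z^j\in M_s(\tau^j)\}\leq1/j$.  It follows that
\begin{equation}\label{eq:rational}
   \mu\{w_{e,s}\notin\bbQ\}=0.
\end{equation}
If $\mu$ is $F$-invariant, then all the coordinates $w_{g,s}$ are therefore
rational almost surely.  Consider the open sets defined by a clopen condition
on $(z^j)_j$ and finitely many conditions $\beta<w_{g,s}<\beta'$, with
$\beta,\beta'$ irrational real numbers.  They form a basis of $X$, and their
boundaries are $\mu$-null.  By \eqref{eq:sbp}, $\dim(X,F)=0$.

\medskip
\noindent\textbf{Step 3: Non-embeddability.}
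Let $n<r$, and choose $J\subseteq S$ with $|J|=n+1$.  We apply
Proposition~\ref{prop:criterion} with $C_s^t=\{w_{e,s}=t\}\subseteq Y$ and
$\bM^N=(M_s(\tau^N))_{s\in J}$.  For $(z,w)\in X_{\bM^N}$, define
$\iota_N(z,w)=((z^j)_j,\widetilde w)$ as follows.  Put $z^j=z$ for $j\geq N$
and $z^j=\pi_j(z^{j+1})$ for $j<N$, and put
\[
   \widetilde w_{g,s}=
   \begin{cases}
      \tau^N_s(gz),&\tau^N_s(gz)\neq\star,\\
      w_{g,s},&\tau^N_s(gz)=\star\text{ and }s\in J,\\
      0,&\tau^N_s(gz)=\star\text{ and }s\notin J.
   \end{cases}
\]
The map $\iota_N$ is continuous and equivariant, and it satisfies (a).  For
fixed $j$, the conditions $z^j=\pi_j(z^{j+1})$ and
$(z^j,\widetilde w)\in X_j$ define a closed subset of $Y$.  This subset
contains the image of $\iota_N$ for all $N>j$, so (b) holds.  Hence $X$ does
not embed equivariantly into $([0,1]^n)^F$.
\end{proof}

Corollary~\ref{cor:questions} is immediate from Theorem~\ref{thm:main}.

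\section{Applications}\label{sec:applications}

\subsection{Almost embeddings and sofic mean dimension}

Free groups are sofic, so Li's sofic mean dimension is defined for their
actions.  It is at most zero for systems with the small boundary property,
whichever sofic approximation is used \cite{Li}.  Together with
\eqref{eq:sbp} and Meyerovitch's almost embedding theorem,
Theorem~\ref{thm:main} gives the following.

\begin{corollary}
There is a free minimal $F_\infty$-system that has an invariant probability
measure, has sofic mean dimension at most zero for every sofic approximation,
and almost embeds into $[0,1]^{F_\infty}$, but embeds into no cubical shift.
\end{corollary}

Thus the embedding theorems for minimal systems in
\cite{Lindenstrauss,GutmanTsukamoto} do not extend to free minimal actions of
sofic groups, whatever constant is used.

\subsection{Other acting groups}

\begin{corollary}
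Suppose that a countable group $G$ has a subgroup $G_0$ of finite index $d$
that maps onto $F_r$, where $2\leq r\leq\infty$.  Then there is a minimal
$G$-system of dynamical dimension zero that does not embed into
$([0,1]^n)^G$ when $nd<r$.
\end{corollary}

\begin{proof}
Let $G_0$ act through $F_r$ on the system $X$ of Theorem~\ref{thm:main}.  The
induced system $G\times_{G_0}X$ consists of $d$ clopen copies of $X$.  It
inherits minimality, an invariant probability measure, and the small boundary
property.  Let $g_1,\ldots,g_d$ represent the cosets in $G/G_0$.  If $I_f$
embeds the induced system into $([0,1]^n)^G$, then the map
$x\mapsto(f(g_ix))_{i=1}^d$ on $X$ has an injective $F_r$-orbit map.  Hence
$nd\geq r$.
\end{proof}

For example, (Q1) has a negative answer for the fundamental group of every
closed orientable surface of genus at least two, since this group maps onto
$F_2$.

Shi's theorem also asserts that a generic $f$ gives an embedding.  For
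completeness we note that this stronger assertion fails over every nonamenable
group, for a much simpler reason.

\begin{proposition}
Let $G$ be a countable nonamenable group, and let $n\geq1$.  There is a
$G$-system $X$ with $\dim(X,G)=0$ such that the maps $f$ with $I_f$ injective
are not dense in $C(X,[0,1]^n)$.
\end{proposition}

\begin{proof}
Take a $G$-system $Z$ with no invariant probability measure.  Let $X$ be the
union of $Z\times([0,1]^n)^G$ and an isolated fixed point.  The only invariant
probability measure sits on the fixed point, so $\dim(X,G)=0$.  Let
$f_0(z,w)=w_e$, with any value at the fixed point, and suppose that
$\|f-f_0\|_\infty<1/2$.  For each $z\in Z$, the map
\[
   w\longmapsto\tfrac12\one+w-I_f(z,w)
\]
sends the Hilbert cube $([0,1]^n)^G$ continuously into itself, so it has a
fixed point.  Thus $I_f$ takes the value $\frac12\one$ over every $z\in Z$.
Since $Z$ has more than one point, $I_f$ is not injective.
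\end{proof}

\section{Sharpness of the rank bound}\label{sec:sharpness}

In this section $r$ is finite.  We use Shi's theorem in the case $n=1$: a
$\bbZ$-system of dynamical dimension less than $1/2$ embeds equivariantly into
$[0,1]^{\bbZ}$ \cite[Theorem~1.1]{Shi}.

\begin{proposition}\label{prop:upper}
Let $X$ be an $F$-system.  For each $s\in S$, let $q_s\colon X\to Y_s$ be a
factor map of $\langle s\rangle$-systems with
$\dim(Y_s,\langle s\rangle)<1/2$.  If the maps $x\mapsto q_s(gx)$, with
$s\in S$ and $g\in F$, separate the points of $X$, then $X$ embeds
equivariantly into $([0,1]^r)^F$.
\end{proposition}

\begin{proof}
By Shi's theorem, there are maps $\psi_s\in C(Y_s,[0,1])$ with injective
$\langle s\rangle$-orbit maps.  Put $f=(\psi_s\circ q_s)_{s\in S}$, and suppose
that $I_f(x)=I_f(x')$.  Reading the $s$-th component along the line
$\langle s\rangle g$ gives $q_s(gx)=q_s(gx')$.  This holds for all $s$ and $g$,
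so $x=x'$.
\end{proof}

\begin{corollary}\label{cor:sharp}
The systems of Theorems~\ref{thm:main} and~\ref{thm:torus} embed equivariantly
into $([0,1]^n)^{F_r}$ if and only if $n\geq r$.
\end{corollary}

\begin{proof}
It remains to verify the hypothesis of Proposition~\ref{prop:upper}.  For
$X_\alpha$, take $q_s(\theta)=\theta_{e,s}$.  The factor is an irrational
rotation, which has the small boundary property.

For the system $X$ of Section~\ref{sec:main}, take
\[
   q_s\bigl((z^j)_j,w\bigr)=\bigl((z^j)_j,(w_{s^k,s})_{k\in\bbZ}\bigr),
   \qquad Y_s=q_s(X).
\]
The proof of \eqref{eq:rational} applies to every $s$-invariant probability
measure on $Y_s$.  It shows that all the $w_{s^k,s}$ are rational almost
surely.  As before, $Y_s$ has the small boundary property.

In both cases $\dim(Y_s,\langle s\rangle)=0$ by \eqref{eq:sbp}, and the maps
$x\mapsto q_s(gx)$ record every coordinate of $x$.
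\end{proof}

Finally, the obstruction of Theorem~\ref{thm:flow} can cost no more than one
coordinate per generator.  In this sense our examples use it in full.

\begin{proposition}
Let $Z$ be a zero-dimensional $F$-system, and let $m\in C(Z,\bbZ)$.  If
$\int m\,d\mu<n-r+1$ for every $\mu\in\Prob(Z,F)$, then \eqref{eq:flow} has a
solution with $c_s\in C(Z,\bbZ)$.
\end{proposition}

\begin{proof}
Consider the affine space of functions
\[
   m-(n-r+1)+\sum_{s\in S}(h_s\circ s^{-1}-h_s),\qquad h_s\in C(Z,\bbR).
\]
Suppose that none of them is strictly negative.  By the Hahn--Banach theorem,
some probability measure $\mu$ gives all of them a nonnegative integral.  Then
$\mu$ annihilates every $h\circ s^{-1}-h$, so it is invariant, and
$\int m\,d\mu\geq n-r+1$.  This contradicts the hypothesis.

So one of these functions is strictly negative.  After a small perturbation, we
may take the $h_s$ to be locally constant.  Put $c_s=\lfloor h_s\rfloor$.
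Rounding increases each of the $r$ summands by less than one.  The left side of
\eqref{eq:flow} is therefore an integer smaller than $n+1$.
\end{proof}

\end{document}
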